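\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\bP{{\mathbb P}}
\newcommand\cF{{\mathcal F}}
\newcommand\cO{{\mathcal O}}
\newcommand\cT{{\mathcal T}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fe{\mathfrak{e}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fr{\mathfrak{r}}
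\newcommand\fs{\mathfrak{s}}
\newcommand\fgl{\mathfrak{gl}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\fpgl{\mathfrak{pgl}}
\newcommand\bg{\bar{\mathfrak{g}}}
\newcommand\bh{\bar{\mathfrak{h}}}
\newcommand\red{{\rm red}}

\DeclareMathOperator\ad{ad}
\DeclareMathOperator\codim{codim}
\DeclareMathOperator\rad{rad}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Der{Der}
\DeclareMathOperator\End{End}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\Spec{Spec}

\title{Actions of infinitesimal group schemes in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a connected group scheme acting faithfully on a variety of
dimension $n$ in characteristic $p>0$, and let $R$ be its radical.
We show that $G/R$ is linear, of degree bounded in terms of $n$ alone.
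For $p\geq 5$ the bound is the one known over the complex numbers:
$\Lie(R)$ has codimension at most $n(n+2)$ in $\Lie(G)$, with equality
only for the projective Lie algebra. For $p>n+3$ we list all the groups
$G/R$ that occur. This range is optimal, since the Witt algebra acts
on a variety of dimension $p-3$.
\end{abstract}

\section{Introduction}
\label{sec:int}

The dimension of a complex variety limits its symmetries. By a classical
result in the tradition of Lie and Cartan, a semisimple Lie algebra of
vector fields in dimension $n$ has dimension at most $n(n+2)$, the value
attained by projective space. In characteristic $p>0$, automorphism group
schemes may be non-reduced, and it is not clear that any such limit
survives:

\begin{itemize}

\item
There are simple Lie algebras of arbitrarily large dimension having a
subalgebra of codimension $1$. For $p=2,3$, simple Lie algebras have not
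been classified.

\item
There is no Levi decomposition, and a semisimple Lie algebra need not be
a direct sum of simple ones.

\item
Every connected group scheme of finite type is the connected automorphism
group scheme of some projective variety \cite{BS}. Already on a curve,
$\alpha_p^m$ has faithful rational actions for all $m$
\cite[Lem.~3.6]{Brion}.

\end{itemize}

The main restriction known so far is due to Schr\"oer and Tziolas.
It involves the \emph{foliation rank} $r$ of an action of $G$ on $X$, that
is, the dimension of the span of $\Lie(G)$ over the function field; thus
$r\leq\dim(X)$. They show that for $r\leq 1$, the only possible Lie
algebras are $k^m$, $k^m\rtimes\fgl_1$ and $\fsl_2$
\cite[Thm.~12.1]{ST}. Their proof rests on the subalgebras of the twisted
forms of the Witt algebra. This theorem is one of the starting points of
Brion's study \cite{Brion} of actions on curves. Subsequent work has dealt
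with curves \cite{MT}, with rational actions of mostly commutative groups
\cite{Gouthier}, and with $\fsl_2$ on surfaces \cite{ST26}. We know of no
earlier structure theorem for $r\geq 2$, and of no bound for the dimension
of a simple Lie algebra of rational vector fields on a surface.

We treat all foliation ranks and all connected group schemes $G$ of finite
type over an algebraically closed field. Such a group has a largest normal
subgroup scheme $R$ with solvable Lie algebra, its \emph{radical}; it is
solvable if $G$ is finite or $p$ is odd. For a faithful action of foliation
rank $r$, we obtain the following.

\begin{itemize}

\item
In every characteristic, $G/R$ acts faithfully on $\bg=\Lie(G)/\Lie(R)$,
and $\dim(\bg)\leq r\binom{r+3}{3}$ (Theorem \ref{thm:bounded}).

\item
If $p\geq 5$, then
\[ \dim(\bg)\leq r(r+2). \]
Equality holds only if $\Lie(G)\simeq\fpgl_{r+1}$, and then there is an
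equivariant separable dominant rational map to $\bP^r$
(Theorem \ref{thm:lie}).

\item
If $p>r+3$, then $G/R$ is a subgroup scheme of an adjoint semisimple group
$H$ and contains its Frobenius kernel; moreover, $H$ acts faithfully on a
flag variety of dimension at most $r$. All these connected subgroup
schemes occur (Theorem \ref{thm:classical}).

\item
The condition $p>r+3$ cannot be weakened: for $p\geq5$, the least dimension
of a variety on which the Witt algebra acts faithfully is exactly $p-3$
(Example \ref{ex:witt}).

\end{itemize}

These results apply to $\Aut^0_X$ for every proper variety $X$, and to
rational actions of finite group schemes (Corollaries \ref{cor:low} and
\ref{cor:finite}). The first two do not use the classification of simple
Lie algebras. The third uses only the dimensions of the algebras in that
classification.

The proofs exploit the fact that a variety is reduced, while the orbits of
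an infinitesimal group are not. As a consequence, subspaces of $\Lie(G)$
which depend equivariantly on a general point span an ideal
(Lemma \ref{lem:span}). We apply this to the filtration defined by the
stabilizer of a general point. Several ideas are borrowed. The stabilizers
are viewed as a map to a Grassmannian, as in \cite{ST26}. The filtration
is the usual one of transitive geometry \cite{KN, Weisfeiler}, and its deep
terms consist of Kostrikin's sandwich elements \cite{Kostrikin}. We need a
version for group schemes of Block's theorem on differentiably simple
algebras \cite{Block69}. Finally, we exponentiate elements $c$ with
$(\ad c)^3=0$, as is done for extremal elements \cite{CIR}; the inequality
this leads to is modelled on semisimple Jordan pairs \cite{Loos}.

Here is the plan. Section \ref{sec:prel} introduces the radical and gathers
facts on simple Lie algebras. Section \ref{sec:stab} studies stabilizers and
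proves boundedness. Section \ref{sec:min} describes the minimal $G$-stable
ideals of $\bg$. The sharp bound is obtained in Section \ref{sec:proj}, and
the classification in Section \ref{sec:large}.

Two problems are left open. Does the bound $r(r+2)$ hold for $p=2,3$?
And what is the least dimension of a variety with a faithful action of a
given Lie algebra of Cartan type, other than the Witt algebra?

\section{Preliminaries}
\label{sec:prel}

The ground field $k$ is algebraically closed, of characteristic $p>0$.
Varieties are integral separated schemes of finite type, and points are
closed points. An \emph{algebraic group} is a group scheme of finite type,
possibly non-reduced; its $m$th Frobenius kernel is denoted by $G_m$.
Lie algebras are finite-dimensional unless they are given as algebras of
all vector fields. Subalgebras and ideals are not required to be stable
under $p$th powers; those which are will be called $p$-subalgebras and
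$p$-ideals. We use freely the equivalence between $p$-Lie algebras and group
schemes of height at most $1$, and between their actions
\cite[II.7.3, II.7.4]{DG}.

Let $G$ be a connected algebraic group with Lie algebra $\fg$. Every
$G$-submodule of $\fg$ is an ideal. We denote by $\fr$ the largest solvable
$G$-submodule of $\fg$, and put
\[ \bg=\fg/\fr. \]
Then $\bg$ has no non-zero solvable $G$-submodule. Note that $\fr$ may be
smaller than the largest solvable ideal $\rad(\fg)$. The two coincide if $G$
has height at most $1$, since every ideal is then $G$-stable.

\begin{definition}
The \emph{radical} $R$ of $G$ is the kernel of its representation in $\bg$.
\end{definition}

\begin{lemma}\label{lem:radical}
We have $\Lie(R)=\fr$, and $R$ is the largest normal subgroup scheme of $G$
with solvable Lie algebra. If $G$ is finite or $p$ is odd, then $R$ is the
largest solvable normal subgroup scheme.
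\end{lemma}

\begin{proof}
The center of $\bg$ is an abelian $G$-submodule, hence is zero. This gives
$\Lie(R)=\fr$. A normal subgroup scheme $M$ acts trivially on
$\fg/\Lie(M)\subset\Lie(G/M)$. If $\Lie(M)$ is solvable, it lies in $\fr$,
and so $M\subset R$. As solvable group schemes have solvable Lie algebras,
it remains to check that $R$ is solvable in the stated cases.

Let $M$ be an infinitesimal group scheme with solvable Lie algebra. The
$p$-closures of the terms of the derived series of $\Lie(M)$ are $p$-ideals
with abelian successive quotients, so $M_1$ is solvable. Also, $M/M_1$
embeds in $M^{(p)}$ and has smaller height. By induction, $M$ is solvable.
This settles the finite case, and shows that each $R_m$ is solvable.

Let $p$ be odd. The smooth connected group $(R^0)_{\red}$ is solvable, since
otherwise the simple algebra $\fsl_2$ would be a subquotient of its Lie
algebra. For large $m$, the group $R^0/R_m$ is smooth, hence a quotient of
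$(R^0)_{\red}$. Finally, $R/R^0$ is \'etale and normal in the connected
group $G/R^0$, hence central.
\end{proof}

\begin{lemma}\label{lem:frob}
For $m\gg0$, every $G_m$-submodule of $\fg$ is a $G$-submodule.
In particular, $G$ and $G_m$ have the same $\fr$ and $\bg$.
\end{lemma}

\begin{proof}
In each Grassmannian of $\fg$, the fixed point subschemes of the $G_m$ form
a decreasing sequence, which must stabilize. A closed subgroup scheme
containing every $G_m$ is open in $G$, hence equal to $G$.
\end{proof}

If $G$ acts faithfully on a variety $X$, then $\fg$ embeds in
$\Der_k(k(X))$. The \emph{foliation rank} of the action is the dimension of
the $k(X)$-span of $\fg$. It is the same for $G$ and for its Frobenius
kernels. So Lemma \ref{lem:frob} reduces all assertions about $\bg$ to the
case where $G$ is infinitesimal.

For the rest of this section, assume that $p\geq5$. The \emph{Witt algebra}
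is $W=\Der_k(k[t]/(t^p))$. It is a simple $p$-Lie algebra with basis
$e_i=t^{i+1}\partial_t$, where $-1\leq i\leq p-2$. We have
$[e_i,e_j]=(j-i)e_{i+j}$, where $e_l=0$ for $l$ outside this range.
The $e_i$ with $i\geq0$ span a subalgebra $W_0$ of codimension $1$.

\begin{lemma}\label{lem:small}
A simple Lie algebra of dimension less than $p^2-2$ is isomorphic to $W$,
or to the Lie algebra of an adjoint simple algebraic group. In the latter
case, all its derivations are inner.
\end{lemma}

\begin{proof}
By the theorem of Block, Wilson, Strade and Premet (see
\cite[Thm.~7]{PS} and \cite{Strade}), a simple Lie algebra is classical,
of filtered Cartan type, or a Melikyan algebra. The Melikyan algebras have
$p=5$ and dimension at least $125$. An algebra of Cartan type in $m$
variables has dimension at least that of the corresponding graded simple
algebra. For types $W,S,H,K$ respectively, this is at least
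\[ mp^a,\qquad (m-1)(p^a-1),\qquad p^a-2,\qquad p^a-1, \]
for some integer $a\geq m$. Here $m\geq2$ in type $H$, and $m\geq3$ in
types $S$ and $K$. So only the Witt algebra has dimension less than
$p^2-2$.

The classical simple Lie algebras are the Lie algebras of the adjoint simple
groups of type other than $A_{mp-1}$, and the algebras
$\mathfrak{psl}_{mp}$. The latter have dimension at least $p^2-2$. The former
have only inner derivations \cite{Block62, Hogeweij}.
\end{proof}

\begin{lemma}\label{lem:witt}
A proper subalgebra of $W$ of dimension greater than $3$ lies in $W_0$.
\end{lemma}

\begin{proof}
Let $\fa$ be a subalgebra not contained in $W_0$. The lowest degree terms of
its elements span a graded subalgebra of the same dimension, which contains
$e_{-1}$. Being stable under $\ad e_{-1}$, it is spanned by
$e_{-1},\ldots,e_j$ for some $j$. If $j\geq2$, it contains
$[e_1,e_j]=(j-1)e_{j+1}$, and hence $j=p-2$.
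\end{proof}

For an adjoint simple group $H$, let $d(H)$ be the least dimension of $H/P$,
where $P$ is a proper reduced parabolic subgroup. The values are:
\[
\begin{array}{c|cccccccc}
H & A_m & B_m,\,C_m & D_m\ (m\geq4) & G_2 & F_4 & E_6 & E_7 & E_8\\
\hline
d(H) & m & 2m-1 & 2m-2 & 5 & 15 & 16 & 27 & 57
\end{array}
\]
For an adjoint semisimple group $H=H^{1}\times\cdots\times H^{l}$ with simple
factors $H^i$, put $d(H)=\sum_i d(H^i)$. We allow $l=0$.

\begin{lemma}\label{lem:codim}
Assume that each $L_i=\Lie(H^i)$ is simple. Then a subalgebra
$\fa\subset\Lie(H)$ containing no $L_i$ has codimension at least $d(H)$.
\end{lemma}

\begin{proof}
Suppose first that $H$ is simple and $\fa\neq0$. The subalgebras of the same
dimension as $\fa$ form a projective scheme, in which a Borel subgroup $B$
has a fixed point $\fa'$. The normalizer of $\fa'$ in $\Lie(H)$ contains
$\Lie(B)$ and is $B$-stable. As $p\geq5$, the bracket of two root vectors
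is non-zero whenever the sum of the roots is a root. So this normalizer is
the Lie algebra of a parabolic subgroup. It contains $\fa'$, and is proper
since $\Lie(H)$ is simple. This gives the bound.

In general, let $I$ be the set of $i$ such that $\fa$ projects onto $L_i$.
Put $L_I=\bigoplus_{i\in I}L_i$ and $\fk=\fa\cap L_I$. By the simple case,
\[ \codim(\fa)\geq\sum_{i\notin I}d(H^i)+\dim(L_I/\fk). \]
For $i\in I$, both $\fa\cap L_i$ and the projection of $\fk$ to $L_i$ are
ideals of $L_i$, and the first one is zero. So $\fk$ is a subdirect product
of simple Lie algebras, hence a direct sum of simple ideals. Each of these
projects isomorphically onto at least two of the $L_i$, and distinct ideals
involve distinct $L_i$. Thus $\dim(L_I/\fk)\geq\frac12\dim(L_I)$.
We conclude since $\dim(L_i)\geq2d(H^i)$.
\end{proof}

\section{Generic stabilizers}
\label{sec:stab}

From now on, unless otherwise stated, $G$ is infinitesimal and acts
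faithfully on a variety $X$, with foliation rank $r$. Every open subset of
$X$ is then $G$-stable.

\begin{definition}
A \emph{family} in a finite-dimensional $G$-module $M$ is a $G$-stable
subbundle $F$ of $M\otimes\cO_U$, where $U\subset X$ is open and dense.
Its fibers $F_x$, $x\in U$, are viewed as subspaces of $M$.
\end{definition}

We shrink $U$ whenever needed, and call its points \emph{general}.
An equivariant map of $G$-linearized vector bundles has constant rank on a
dense open subset, where its kernel and image are $G$-stable subbundles.
In particular, intersections, annihilators and equivariant images of
families are families, and their formation commutes with taking general
fibers.

\begin{lemma}\label{lem:span}
For every family $F$ in $M$, the subspaces
$\langle F\rangle=\sum_{x\in U}F_x$ and $\bigcap_{x\in U}F_x$ are
$G$-submodules of $M$. They do not change when $U$ is shrunk.
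\end{lemma}

\begin{proof}
Since $U$ is reduced, a linear form on $M$ vanishes on all $F_x$ if and only
if the induced map $F\to\cO_U$ is zero. So the annihilator of
$\langle F\rangle$ is the kernel of the map of $G$-modules
$M^*\to\Hom(F,\cO_U)$. This kernel is unaffected by shrinking $U$.
For the intersection, apply this to the annihilator of $F$.
\end{proof}

Choose $U$ smooth and such that the evaluation map $\fg\otimes\cO_U\to\cT_U$
has constant rank $r$. Its kernel is a family $\fh=\fh^0$ in $\fg$. The
fiber $\fh_x$ is the $p$-subalgebra of vector fields vanishing at $x$.
We identify $V_x=\fg/\fh_x$ with an $r$-dimensional subspace of $T_xX$.
Put $\fh^j_x=\fg$ for $j<0$, and define families $\fh^j$ inductively by
\[ \fh^{j+1}_x=\{\xi\in\fh^j_x \mid [\xi,\fg]\subset\fh^j_x\}
\qquad (j\geq0). \]
Their ranks decrease, so only finitely many of them are distinct.
The Jacobi identity gives
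\begin{equation}\label{eq:filt}
[\fh^i_x,\fh^j_x]\subset\fh^{i+j}_x .
\end{equation}
For $j\geq0$, assigning to $\xi$ the map
$(v_0,\ldots,v_j)\mapsto[v_0,[\ldots,[v_j,\xi]]]$ embeds
$\fh^j_x/\fh^{j+1}_x$ in the space of symmetric multilinear maps
$V_x^{j+1}\to V_x$. In particular, $\fh_x/\fh^1_x\subset\fgl(V_x)$, and
\begin{equation}\label{eq:count}
\dim(\fg/\fh^m_x)\leq r\sum_{i=0}^{m}\binom{r+i-1}{i}=r\binom{r+m}{m}.
\end{equation}
We denote by $\bh^j$ the image of $\fh^j$ in $\bg$, and write $\bh=\bh^0$.
These families also satisfy (\ref{eq:filt}).

\begin{lemma}\label{lem:core}
The Lie algebra $\fh^1_x$ is solvable, and $\bh^j=0$ for $j\gg0$.
\end{lemma}

\begin{proof}
An element $\xi\in\fh_x$ is a section of the subbundle
$\cO_U\,\fg\subset\cT_U$ which vanishes at $x$. So its linear part at $x$,
an endomorphism of $T_xX$, has image in $V_x$. If $\xi\in\fh^1_x$, this
linear part also kills $V_x$. Thus, $[\fh^1_x,\fh^1_x]$ consists of vector
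fields vanishing to order at least $2$ at $x$. Such elements of $\fg$ form
a nilpotent Lie algebra: brackets increase the order of vanishing, which is
bounded on the non-zero elements of $\fg$. So $\fh^1_x$ is solvable.

For $j\gg0$ we have $\fh^j_x=\fh^{j+1}_x$, and this is a solvable ideal of
$\fg$. Hence $\langle\fh^j\rangle$ is a solvable ideal as well. It is
$G$-stable by Lemma \ref{lem:span}, so it lies in $\fr$.
\end{proof}

An element $c$ of a Lie algebra $L$ is a \emph{sandwich} if
\[ (\ad c)^2=0 \quad\text{and}\quad (\ad c)(\ad y)(\ad c)=0
\ \text{ for all } y\in L. \]
For $p\neq2$, the second condition follows from the first, by expanding
$\ad[c,[c,y]]=0$. We recall a standard fact, with a proof valid for all $p$.

\begin{lemma}\label{lem:sandwich}
A subalgebra of $L$ spanned by sandwiches of $L$ is nilpotent.
\end{lemma}

\begin{proof}
Let $P,Q$ be the adjoint operators of two sandwiches, and $Y\in\ad(L)$.
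Expanding gives $[P,Q]^2=0$ and
\[ [P,Q]\,Y\,[P,Q]=PQYPQ+QPYQP. \]
As $P[Q,Y]P=0$, we have $PQYPQ=PYQPQ=0$; likewise, $QPYQP=0$. So the adjoint
operators of the sandwiches form a set of nilpotent operators closed under
commutators. By Jacobson's theorem on weakly closed sets
\cite[II.2, Thm.~1]{Jacobson}, they generate a nilpotent associative algebra.
\end{proof}

\begin{proposition}\label{prop:short}
We have $\bh^3=0$. If $p$ is odd, then $\bh^2=0$.
\end{proposition}

\begin{proof}
Otherwise, by Lemma \ref{lem:core} there is a largest $s$ with $\bh^s\neq0$,
and either $s\geq3$, or $s=2$ and $p$ is odd. Let $c\in\bh^s_x$ and
$y,z\in\bg$. By (\ref{eq:filt}),
\[ [c,[c,z]]\in\bh^{2s-1}_x,\qquad [c,[y,[c,z]]]\in\bh^{2s-2}_x. \]
The first space is zero, and so is the second if $s\geq3$. In both cases,
$c$ is a sandwich of $\bg$. Now $\langle\bh^s\rangle$ is a non-zero
$G$-submodule of $\bg$ by Lemma \ref{lem:span}, hence an ideal. It is
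nilpotent by Lemma \ref{lem:sandwich}, a contradiction.
\end{proof}

Combining this with (\ref{eq:count}) and Lemma \ref{lem:frob} yields:

\begin{theorem}\label{thm:bounded}
Let $G$ be a connected algebraic group with radical $R$, acting faithfully
on a variety with foliation rank $r$. Then $G/R$ is a subgroup scheme of
$\GL(\bg)$, where $\bg=\Lie(G)/\Lie(R)$, and
\[ \dim(\bg)\leq r\binom{r+3}{3}. \]
If $p$ is odd, then $\dim(\bg)\leq r\binom{r+2}{2}$.
\end{theorem}

\section{Minimal ideals}
\label{sec:min}

By a \emph{minimal ideal} of $\bg$, we mean a simple $G$-submodule $N$.
It is not abelian, so $[N,N]=N$ and its center is zero. Distinct minimal
ideals commute, and therefore their sum
\[ \Sigma=N_1\oplus\cdots\oplus N_l \]
is direct. The centralizer of $\Sigma$ is a $G$-submodule containing no
$N_i$. Thus, \emph{$\bg$ acts faithfully on $\Sigma$}.

A minimal ideal need not be a simple Lie algebra. When $G$ has height $1$,
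it is described by Block's theorem \cite{Block69}. We need a statement for
arbitrary height.

\begin{proposition}\label{prop:block}
Let $N$ be a minimal ideal. Let $A\subset\End(N)$ be the unital associative
algebra generated by $\ad(N)$, and let $C$ be the center of $A$.

\begin{enumerate}

\item[{\rm (i)}]
The algebra $C$ is local, and its maximal ideal $\fm$ contains no non-zero
$G$-submodule.

\item[{\rm (ii)}]
The socle of $C$ is a line. If $C\neq k$, then $\dim(C)\geq p$ and
$\fm^{p-1}\neq0$.

\item[{\rm (iii)}]
Let $Y$ be a $G$-variety. Every $G$-linearized coherent
$C\otimes\cO_Y$-module is locally free above a dense open subset of $Y$.

\item[{\rm (iv)}]
The $C$-module $N$ is free, its bracket is $C$-bilinear, and $S=N/\fm N$ is
a simple Lie algebra.

\end{enumerate}
\end{proposition}

\begin{proof}
Let $M$ be a maximal proper ideal of the Lie algebra $N$, and put $S=N/M$.
As $N$ is perfect, $S$ is a simple Lie algebra and a simple $A$-module.
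By Burnside's theorem, the map $\pi:A\to\End(S)$ is surjective.

The group $G$ acts on $A$ by conjugation. Consider the algebra homomorphism
\[ A\longrightarrow\End(S)\otimes\cO(G),\qquad
a\longmapsto\big(g\mapsto\pi(g\cdot a)\big). \]
It is equivariant for right translations on $\cO(G)$. Its kernel $K$ is
$G$-stable and contained in $\ker(\pi)$. So $KN$ is a $G$-submodule of $N$
contained in $M$, and hence $K=0$. We view $A$ as a subalgebra of
$\End(S)\otimes\cO(G)$.

Since $\cO(G)$ is local and finite, $\ker(\pi)$ is nilpotent. By
Wedderburn's principal theorem, $A$ has a unital subalgebra $A_0$ mapped
isomorphically onto $\End(S)$. As $A_0$ is a matrix algebra, $A$ is the
tensor product of $A_0$ and of its centralizer. By Nakayama's lemma, $A_0$
generates the $\cO(G)$-module $\End(S)\otimes\cO(G)$, so its centralizer in
that algebra is $\cO(G)$. It follows that
\[ C=A\cap\cO(G),\qquad A=A_0\otimes C. \]

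Thus $C$ is a $G$-stable subalgebra of $\cO(G)$. This proves (i), since a
non-zero translation-stable space of functions cannot vanish at the neutral
element. Also, the orbit map $G\to\Spec(C)$ is schematically dominant,
so $\Spec(C)$ is a homogeneous space under $G$. By the structure theorem for
infinitesimal homogeneous spaces \cite[III.3.6]{DG},
$C\simeq k[t_1,\ldots,t_m]/(t_1^{q_1},\ldots,t_m^{q_m})$, where the $q_i$
are powers of $p$. This gives (ii).

For (iii), note that the Fitting ideals of the module are $G$-stable ideals
of $C\otimes\cO_Y$. The first non-zero one defines a non-zero family in $C$.
By Lemma \ref{lem:span} (whose proof does not use faithfulness) and (i),
this family is not contained in $\fm$. As $\fm$ is nilpotent, that Fitting
ideal is the unit ideal above a dense open subset of $Y$. So the module is
locally free there.

Taking for $Y$ a point, we see that $N$ is free over $C$. Its bracket is
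$C$-bilinear since $C$ commutes with $\ad(N)$. As a module over
$A_0\otimes C$, we may write $N=S\otimes N_0$, where $N_0$ is a free
$C$-module. Then $\End_A(N)=\End_C(N_0)$. This algebra is commutative:
for $u,v\in\End_A(N)$ we have $uv[a,b]=[ua,vb]=vu[a,b]$, and $N$ is perfect.
So $N_0$ has rank $1$, and $N/\fm N=S$.
\end{proof}

\begin{example}\label{ex:jets}
Let $p$ be odd and $C=k[t]/(t^p)$. The Weil restriction of $\bP^1_C$ to $k$
is a smooth variety of dimension $p$. The Lie algebra $\fsl_2\otimes C$ acts
on it, and so does $\alpha_p$, by translating $t$. This gives a faithful
action of the group of height $1$ with Lie algebra
$(\fsl_2\otimes C)\rtimes k\partial_t$. Here $\fr=0$, and
$N=\fsl_2\otimes C$ is a minimal ideal which is not simple.
\end{example}

\section{The projective bound}
\label{sec:proj}

In this section, $p\geq5$. Put $J=\bh^1$. By (\ref{eq:filt}) and
Proposition \ref{prop:short}, for general $x$ we have
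\begin{equation}\label{eq:J}
[J_x,\bg]\subset\bh_x,\qquad [J_x,\bh_x]\subset J_x,\qquad [J_x,J_x]=0.
\end{equation}
So any product of three elements of $\ad(J_x)$ is zero. Our task is to bound
$\dim(J_x)$, and we begin with a statement on simple Lie algebras.

\begin{lemma}\label{lem:roots}
Let $S$ be a simple Lie algebra and $\Gamma=(\Aut^0_S)_{\red}$. Assume that
$\ad(S)\subset\Lie(\Gamma)$. Let $\fe\subset\Lie(\Gamma)$ be a subspace such
that any product of three of its elements is zero in $\End(S)$. Then
\[ Z=\{a\in S \mid DD'a=0 \text{ for all } D,D'\in\fe\} \]
has codimension at least $\dim(\fe)$ in $S$.
\end{lemma}

\begin{proof}
The $\Gamma$-module $S$ is faithful, and is simple because it is so under
$\ad(S)$. Hence $\Gamma$ is reductive. Choose a maximal torus $T$, and root
vectors $e_\alpha\in\Lie(\Gamma)$ such that $h_\alpha=[e_\alpha,e_{-\alpha}]$
is the coroot of $\alpha$. Identify $S$ with the $\Gamma$-stable ideal
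$\ad(S)$ of $\Lie(\Gamma)$.

We check that $S$ contains every $e_\alpha$. The non-zero element $h_\alpha$
acts non-trivially on $S$, which is $T$-stable. So $S$ contains some
$e_\beta$ with $\langle\beta,\alpha^\vee\rangle\neq0$. It then contains
$h_\beta$, and $[h_\beta,e_\alpha]=\langle\alpha,\beta^\vee\rangle e_\alpha$.
The coefficient is a non-zero integer of absolute value at most $3$,
so $e_\alpha\in S$.

In a product of two Grassmannians, the closure of the $T$-orbit of $(\fe,Z)$
contains a $T$-fixed point $(\fe',Z')$. Any product of three elements of
$\fe'$ is zero, and any product of two of them kills $Z'$, as these are
closed $T$-stable conditions. The weight zero part of $\fe'$ lies in
$\Lie(T)$ and is nilpotent on $S$, so it is zero. Thus, $\fe'$ is spanned by
root vectors. If $e_\alpha\in\fe'$, then
$[e_\alpha,[e_\alpha,e_{-\alpha}]]=-2e_\alpha\neq0$, and hence
$e_{-\alpha}\notin Z'$. Since $Z'$ is $T$-stable and the root spaces are
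lines, we get $\codim(Z')\geq\dim(\fe')$.
\end{proof}

\begin{proposition}\label{prop:J}
For general $x$, we have $\dim(J_x)\leq\dim(\bg/\bh_x)$.
\end{proposition}

\begin{proof}
For a minimal ideal $N$, let $J_{N,x}$ be the image of $J_x$ in $\End(N)$,
and let
\[ Z_{N,x}=\{a\in N \mid [J_x,[J_x,a]]=0\}. \]
We claim that
\begin{equation}\label{eq:claim}
\dim(J_{N,x})\leq\dim(N/Z_{N,x}).
\end{equation}
This implies the proposition. Indeed, $\bg$ acts faithfully on $\Sigma$, and
$\bh_x\cap\Sigma\subset\bigoplus_i Z_{N_i,x}$ by (\ref{eq:J}). Therefore,
\[ \dim(J_x)\leq\sum_i\dim(J_{N_i,x})\leq\sum_i\dim(N_i/Z_{N_i,x})
\leq\dim(\bg/\bh_x). \]

To prove (\ref{eq:claim}), consider the $G$-submodule
$I=\langle J\rangle$ of $\bg$. We may assume that $[I,N]\neq0$. Then
$[I,N]=N$, so $N\subset I$. Let $A,C,\fm,S$ be as in
Proposition \ref{prop:block}.

We first show that $I$ acts $C$-linearly on $N$. Let $c\in J_x$, and let $D$
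be the restriction of $\ad c$ to $N$. As $D^3=0$ and $p\geq5$, Leibniz' rule
shows that
\[ \exp(tD)=1+tD+\tfrac12t^2D^2 \]
is an automorphism of the Lie algebra $N$ for every $t\in k$. Conjugation
by it preserves $A$, hence $C$, hence $\fm$. Taking the coefficient of $t$
gives $[D,\fm]\subset\fm$, and so $[D,C]\subset\fm$. Thus $[\ad(I),C]$ is a
$G$-submodule of $C$ contained in $\fm$. It is zero by
Proposition \ref{prop:block}~(i).

Consequently, $I$ acts on $S$ by derivations, and each $\exp(tD)$ induces an
automorphism of $S$. This defines a homomorphism from the additive group to
$\Gamma=(\Aut^0_S)_{\red}$. So the image $\fe_x$ of $J_x$ in $\End(S)$ lies
in $\Lie(\Gamma)$. The same then holds for the image of $I$, which contains
$\ad(S)$. Therefore Lemma \ref{lem:roots} applies to $\fe_x$.

Choose a basis $(D_u)$ of $J_{N,x}$. Then $Z_{N,x}$ is the kernel of the map
\[ N\longrightarrow\bigoplus_{u,v}N,\qquad a\longmapsto(D_uD_va). \]
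This is a linear map of free $C$-modules. By Lemma \ref{lem:roots}, its
reduction modulo $\fm$ has rank at least $\dim(\fe_x)$. So its image contains
a free $C$-module of that rank, and
\[ \dim(N/Z_{N,x})\geq\dim(C)\dim(\fe_x). \]

On the other hand, consider the quotient of $\End_C(N)\otimes\cO_U$ by the
$C\otimes\cO_U$-submodule generated by the image of $J$. By
Proposition \ref{prop:block}~(iii), it is locally free after shrinking $U$.
So for general $x$, the module $C\,J_{N,x}$ is a direct summand of the free
$C$-module $\End_C(N)$. It is then free, and its rank is the dimension of
its image $\fe_x$ in $\End(S)$. Thus
$\dim(J_{N,x})\leq\dim(C)\dim(\fe_x)$, which proves (\ref{eq:claim}).
\end{proof}

\begin{theorem}\label{thm:lie}
Assume that $p\geq5$. Let $G$ be a connected algebraic group with Lie
algebra $\fg$ and radical $R$, acting faithfully on a variety $X$ with
foliation rank $r$. Then
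\[ \dim\Lie(G)-\dim\Lie(R)\leq r(r+2). \]
Equality holds if and only if $\fg\simeq\fpgl_{r+1}$. In that case, there
exist a dense open subset $U\subset X$ and a smooth $\fg$-equivariant
morphism $U\to\bP^r$, where $\fg$ acts on $\bP^r$ as the Lie algebra of
$\PGL_{r+1}$.
\end{theorem}

\begin{proof}
We may assume that $G$ is infinitesimal and $r\geq1$. For general $x$, the
space $\bg/\bh_x$ is a quotient of $V_x$, and $\bh_x/J_x$ is a subquotient
of $\fgl(V_x)$. With Proposition \ref{prop:J}, this gives
\[ \dim(\bg)=\dim(\bg/\bh_x)+\dim(\bh_x/J_x)+\dim(J_x)\leq r+r^2+r. \]
If $\fg\simeq\fpgl_{r+1}$, then $\fr=0$ and equality holds.

Conversely, assume equality. Then $\dim(\bg/\bh_x)=r$, so $\fr\subset\fh_x$.
As this holds for all general $x$, we get $\fr=0$. Moreover,
\[ \fh_x/\fh^1_x=\fgl(V_x),\qquad \dim(\fh^1_x)=r,\qquad \fh^2_x=0. \]
Choose an element of $\fh_x$ which acts on $V_x$ by $-1$. It acts on
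$\fh^j_x/\fh^{j+1}_x$ by $j$. Since $p\geq5$, its eigenspaces define a
grading $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$ with
$\fh_x=\fg_0\oplus\fg_1$.

Let $y_1,\ldots,y_r$ be linear coordinates on $V_x$. As $p\geq5$, symmetric
multilinear maps in at most three arguments are the same as homogeneous
polynomial maps. So the embeddings described after (\ref{eq:filt}) identify
$\fg$ with a Lie algebra of polynomial vector fields on $V_x$. It consists
of all constant fields, all linear fields, and an $r$-dimensional space
$\fg_1$ of pairwise commuting quadratic fields.

The space $\fg_1$ is spanned by weight vectors for the $y_i\partial_i$.
Since $p\geq5$, such a weight vector is either proportional to a monomial
$y_iy_j\partial_l$ with $l\notin\{i,j\}$, or of the form
$y_i\sum_j a_jy_j\partial_j$. Suppose that a monomial of the first kind lies
in $\fg_1$. Bracketing with $y_i\partial_j$ if $i\neq j$, we get
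$y_i^2\partial_l\in\fg_1$. Then $\fg_1$ also contains
\[ (\ad\,y_l\partial_i)^3(y_i^2\partial_l)=-6\,y_l^2\partial_i. \]
But $y_i^2\partial_l$ and $y_l^2\partial_i$ do not commute, a contradiction.
So all weight vectors in $\fg_1$ are of the second kind. For $m\neq i$,
we have
\[ \Big[y_i\partial_m,\ y_i\sum_j a_jy_j\partial_j\Big]
=(a_m-a_i)\,y_i^2\partial_m , \]
and hence all $a_j$ are equal. For dimension reasons, $\fg_1$ is spanned by
the $r$ fields $y_i\sum_jy_j\partial_j$. Thus there is an isomorphism
$\fg\simeq\fpgl_{r+1}$ which takes $\fh_x$ to the Lie algebra $\fp$ of the
stabilizer of a point of $\bP^r$.

Fix one identification $\fg=\fpgl_{r+1}$. The automorphisms of this Lie
algebra are generated by $\PGL_{r+1}(k)$ and the negative transpose; this
follows from \cite{Steinberg}, applied to the simple derived algebra, whose
centralizer is zero. So the equivariant morphism $x\mapsto\fh_x$, from $U$
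to a Grassmannian of $\fg$, has image in the union of at most two closed
$\PGL_{r+1}$-orbits. As $U$ is integral, it factors through one of them.
Changing the identification if needed, this is the orbit of $\fp$, which is
$\bP^r$ since $\fp$ is its own normalizer. Finally, $\fg$ spans every
tangent space of $\bP^r$. So the differential of $U\to\bP^r$ is surjective
everywhere, and this morphism is smooth.
\end{proof}

\section{Actions in large characteristic}
\label{sec:large}

For a minimal ideal $N$, the dimension of $N\cap\bh_x$ is constant for
general $x$. So either $N\subset\bh_x$ for all general $x$, or for none.
We say that $N$ is \emph{isotropic} in the first case.

\begin{lemma}\label{lem:simple}
If $p\geq5$ and $p>r$, then every minimal ideal $N$ is a simple Lie algebra.
\end{lemma}

\begin{proof}
With the notation of Proposition \ref{prop:block}, we must show that $C=k$.

Assume first that $N$ is not isotropic. Then $\bigcap_x(N\cap\bh_x)$ is a
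proper $G$-submodule of $N$ by Lemma \ref{lem:span}, so it is zero. Let $z$
span the socle of $C$. We may thus choose a general $x$ and a linear form
$\lambda$ on $N$ which vanishes on $N\cap\bh_x$, but not on $zN$. As $N$ is
perfect, there are $a,b\in N$ with $\lambda(z[a,b])\neq0$. Then the bilinear
form $(f,f')\mapsto\lambda(ff'[a,b])$ on $C$ is non-degenerate, because
every non-zero ideal of $C$ contains $z$.

Now consider the alternating form $\omega(u,v)=\lambda([u,v])$ on $N$.
It vanishes on $Ca$ and on $Cb$, and pairs these two spaces perfectly.
So its rank is at least $2\dim(C)$. It also vanishes on the subalgebra
$N\cap\bh_x$, which has codimension at most $r$. Thus $\dim(C)\leq r<p$,
and $C=k$ by Proposition \ref{prop:block}~(ii).

Next, assume that $N$ is isotropic. By (\ref{eq:J}), $N\cap J_x$ is an
abelian ideal of $N$, so it lies in $\fm N$. The span of these ideals is a
proper $G$-submodule of $N$, and hence $N\cap J_x=0$.

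Let $\tilde N$ and $\fn$ be the preimages of $N$ and $\fm N$ in $\fh_x$.
Then $\tilde N$ maps onto $N$ with solvable kernel, and $\fn$ is a solvable
ideal of $\tilde N$. On an irreducible module of dimension less than $p$,
a solvable ideal acts by scalars: the usual proofs of Lie's theorem and of
the invariance lemma divide only by dimensions of subspaces. So
$\fn'=[\tilde N,\fn]$ acts on $V_x$ by strictly triangular matrices in some
basis. Every bracket of $r$ elements of $\fn'$ therefore lies in $\fh^1_x$.
But $\fn'$ maps onto $[N,\fm N]=\fm N$, so the images of these brackets span
$\fm^rN$. Hence $\fm^rN\subset N\cap J_x=0$. Since $r\leq p-1$, we get
$\fm^{p-1}=0$, and $C=k$ again.
\end{proof}

Example \ref{ex:jets} shows that the assumption $p>r$ is needed here.

\begin{theorem}\label{thm:classical}
Let $r$ be an integer with $0\leq r<p-3$. The following conditions are
equivalent for a connected algebraic group $Q$:

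\begin{enumerate}

\item[{\rm (i)}]
$Q\simeq G/R$, where $G$ is a connected algebraic group with radical $R$,
acting faithfully on a variety of dimension at most $r$.

\item[{\rm (ii)}]
$Q\simeq G/R$, where $G$ is a connected algebraic group with radical $R$,
acting faithfully on a variety with foliation rank at most $r$.

\item[{\rm (iii)}]
There is an adjoint semisimple group $H$ with $d(H)\leq r$ such that $Q$ is
a subgroup scheme of $H$ containing the Frobenius kernel $H_1$.

\end{enumerate}

\noindent
In {\rm (i)} and {\rm (ii)}, we have $\Lie(G)/\Lie(R)\simeq\Lie(H)$, and
this is a direct sum of classical simple Lie algebras.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) is clear.

(iii)$\Rightarrow$(i) No factor of $H$ has type $A_{mp-1}$, since
$d(H)<p-3$. So the Lie algebras of the simple factors are simple. As $Q$
acts faithfully on $\Lie(Q)=\Lie(H)$, its radical is trivial. Choose a
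parabolic subgroup $P\subset H$ which contains no simple factor and has
codimension $d(H)$. The kernel of the $H$-action on $H/P$ has zero Lie
algebra, as $\Lie(P)$ contains no non-zero ideal. So this kernel is \'etale,
hence central, hence trivial. We may take $G=Q$, acting on $H/P$.

(ii)$\Rightarrow$(iii) We show by induction on $r$ that
\begin{equation}\label{eq:main}
\bg\simeq\Lie(H) \text{ for an adjoint semisimple group $H$ with }
d(H)\leq r.
\end{equation}
We may assume that $G$ is infinitesimal and that the foliation rank equals
$r\geq1$. The minimal ideals are simple by Lemma \ref{lem:simple}. Write
$\Sigma=\Sigma'\oplus\Sigma''$, where $\Sigma''$ is the sum of the isotropic
ones and $\Sigma'$ is the sum of the others. For general $x$, put
$s=\dim(\bg/\bh_x)$.

Consider a minimal ideal $N\subset\Sigma'$. By Theorem \ref{thm:lie},
\[ \dim(N)\leq r(r+2)\leq(p-4)(p-2)<p^2-2, \]
so Lemma \ref{lem:small} applies. Suppose that $N=W$. For general $x$, the
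subalgebra $N\cap\bh_x$ is proper, of dimension at least $p-r>3$. So it lies
in $W_0$ by Lemma \ref{lem:witt}. These subalgebras then span a non-zero
proper $G$-submodule of $N$, which is absurd. It follows that
$\Sigma'=\Lie(H')$ for an adjoint semisimple group $H'$. The subalgebra
$\Sigma'\cap\bh_x$ contains none of the simple ideals of $\Sigma'$, so
Lemma \ref{lem:codim} gives $d(H')\leq s$.

Next, suppose that $\Sigma''\neq0$. Let $\fa$ be its preimage in $\fh_x$,
and let $\fb\subset\fh_x$ be the $p$-closure of $\fa$. Then $\fa$ is an
ideal of $\fb$. The kernel of the surjection $\fa\to\Sigma''$ is
$\fr\cap\fh_x$, a solvable ideal of $\fb$. As $\Sigma''$ is a direct sum of
simple algebras, this kernel equals $\fa\cap\rad(\fb)$. So $\Sigma''$ is an
ideal of $\fb/\rad(\fb)$.

The subspace $E=(\fh_x+\fr)/\fh_x$ of $V_x$ is $\fh_x$-stable, of dimension
$r-s$, and $V_x/E=\bg/\bh_x$. Since $[\Sigma'',\bg]\subset\bh_x$, the algebra
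$\fa$ acts by zero on $V_x/E$, and so does $\fb$. Consider the homomorphism
of $p$-Lie algebras $\fb\to\fpgl(E)$. Its kernel acts by scalars on $E$ and
by zero on $V_x/E$. As $\fh^1_x$ is solvable (Lemma \ref{lem:core}), this
kernel is solvable. Hence the image $\fb'$ satisfies
$\fb'/\rad(\fb')=\fb/\rad(\fb)$; in particular, $E\neq0$.

The group of height $1$ with Lie algebra $\fb'$ acts faithfully on the
projective space $\bP(E)$, of dimension $r-s-1$. By induction,
$\fb'/\rad(\fb')$ is the Lie algebra of an adjoint semisimple group with
$d\leq r-s-1$. Its ideal $\Sigma''$ is the Lie algebra of a product $H''$
of some of the simple factors, and $d(H'')\leq r-s-1$. If $\Sigma''=0$, we
take $H''$ trivial.

In all cases, $\Sigma=\Lie(H)$, where $H=H'\times H''$ and $d(H)\leq r$.
The minimal ideals have only inner derivations (Lemma \ref{lem:small}),
hence so does $\Sigma$. As $\bg$ acts faithfully on $\Sigma$, we get
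$\bg=\Sigma$. This proves (\ref{eq:main}).

Finally, return to an arbitrary connected $G$. The automorphism group scheme
of $\bg$ contains the smooth group $H$, and has the same Lie algebra. So its
neutral component is $H$. Thus $G/R\subset H$, and $\Lie(G/R)$ contains
$\ad(\bg)=\Lie(H)$. This means that $G/R$ contains $H_1$.
\end{proof}

\begin{example}\label{ex:witt}
Let $p\geq5$. The substitutions $t\mapsto a_1t+\cdots+a_{p-1}t^{p-1}$,
$a_1\neq0$, form a smooth connected group $\Gamma$ of automorphisms of
$k[t]/(t^p)$. It has dimension $p-1$ and Lie algebra $W_0$, and it acts
on $W$. Let $Y$ be the $\Gamma$-orbit of the subalgebra
\[ \fs=ke_{-1}\oplus ke_0\oplus ke_1 \]
in the Grassmannian of $3$-dimensional subspaces of $W$. The substitutions
$t\mapsto at/(1+bt)$ preserve $\fs$, so $\dim(Y)\leq p-3$.

The adjoint representation of $W$ defines vector fields on the Grassmannian.
For each $\fs'\in Y$, we have $W=\fs'+W_0$. The fields coming from $\fs'$
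vanish at the point $\fs'$, and those coming from $W_0$ are tangent to $Y$.
So $W$ is tangent to the smooth variety $Y$. Its action on $Y$ is
non-trivial, since $\fs$ is not an ideal, and hence is faithful. Thus, the
group of height $1$ with Lie algebra $W$ acts faithfully on $Y$, and on its
projective closure.

Now $W$ is not classical. Indeed, it has a subalgebra of codimension $1$,
and by Lemma \ref{lem:codim} the only simple $\Lie(H)$ with this property is
$\fsl_2$. So Theorem \ref{thm:classical} shows that every faithful action of
$W$ has foliation rank at least $p-3$; in particular, $\dim(Y)=p-3$. It also
follows that the implication (i)$\Rightarrow$(iii) fails for every
$r\geq p-3$. For instance, the Witt algebra acts faithfully on a projective
surface if and only if $p=5$.
\end{example}

We spell out the first cases for automorphism group schemes.

\begin{corollary}\label{cor:low}
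Let $X$ be a proper variety and $G=\Aut^0_X$, with radical $R$ and foliation
rank $r$. Assume that $G$ is not solvable.

\begin{enumerate}

\item[{\rm (i)}]
If $r=1$ and $p\geq5$, then $R$ is \'etale and
$(\PGL_2)_1\subset G/R\subset\PGL_2$.

\item[{\rm (ii)}]
If $r\leq2$ and $p\geq7$, then $H_1\subset G/R\subset H$, where $H$ is
adjoint of type $A_1$, $A_1\times A_1$ or $A_2$. This applies to all
surfaces, and to all smooth threefolds of general type.

\item[{\rm (iii)}]
If $r=3$ and $p\geq7$, the same holds with the additional types
$A_1\times A_1\times A_1$, $A_1\times A_2$, $A_3$ and $B_2$.

\end{enumerate}
\end{corollary}

\begin{proof}
The types are read off from Theorem \ref{thm:classical} and the table of
values of $d$; the group $H$ is non-trivial because $R$ is solvable.
In (i), equality holds in Theorem \ref{thm:lie}, so $\Lie(R)=0$.
If $X$ is smooth and $r=\dim(X)$, the exterior product of $r$ suitable vector
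fields is a non-zero anticanonical section (compare \cite[Cor.~6.6]{ST}).
So $r\leq2$ for a smooth threefold of general type.
\end{proof}

\begin{corollary}\label{cor:finite}
Let $G$ be a finite group scheme with a faithful rational action on a
variety of dimension $n$, and let $Q$ be a non-commutative composition
factor of $G^0$.

\begin{enumerate}

\item[{\rm (i)}]
The order of $Q$ is at most $p^{n(n+2)}$ if $p\geq5$, and at most
$p^{n\binom{n+3}{3}}$ in general.

\item[{\rm (ii)}]
If $p>n+3$, then $Q$ is the Frobenius kernel of an adjoint simple group $H$
with $d(H)\leq n$.

\end{enumerate}
\end{corollary}

\begin{proof}
By \cite[Prop.~3.2]{Brion}, the action is regular on a dense open subset
$X$. We may assume that $G$ is infinitesimal. The quotient $G/G_1$ embeds in
$G^{(p)}$, which acts faithfully on the $n$-dimensional variety $X^{(p)}$.
By induction on the height, we may thus assume that $G=G_1$. As $R$ is
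solvable, $Q$ is then a composition factor of $G/R$. This group has height
at most $1$ and Lie algebra $\bg$, so its order is $p^{\dim(\bg)}$. Now (i)
follows from Theorems \ref{thm:bounded} and \ref{thm:lie}. In case (ii),
Theorem \ref{thm:classical} shows that $G/R$ is a product of Frobenius
kernels of adjoint simple groups with $d\leq n$. Each of these kernels is a
simple group scheme, since its Lie algebra is simple.
\end{proof}

\end{document}
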